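\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Modified holographic Ricci dark energy with an arbitrary interaction
and arbitrary mixed dark matter in the nonflat universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting modified holographic Ricci dark energy is studied in a
Friedmann-Robertson-Walker universe with curvature of any sign, without
choosing a form for the interaction $Q$ or for the dark matter equation of
state. Only bounds on $Q/3H\rho_{tot}$ and $p_{dm}/\rho_{dm}$ are assumed. We
prove that the known solutions with constant parameters are the extreme members
of this infinite-dimensional family. They give optimal upper and lower bounds on
the Hubble parameter at every redshift, and on the transition redshifts. If one
such solution passes from a decelerating big bang to lasting acceleration, then
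every model with a weaker coupling and warmer dark matter makes this transition
exactly once. We find the sharp couplings below which every interaction gives a
dust stage, dark energy domination and a big rip. For flat and closed universes
we also give a necessary and sufficient condition for a phantom-like $Om$
diagnostic. Free-streaming relativistic dark matter is solved by one quadrature.
In its presence, non-negative densities force
$\Omega_{de}\ge\Omega_{de0}/[2(1-q_0)]$ in the matter era, whatever the
interaction.
\end{abstract}

\section{Introduction}
\label{sin}

Type Ia supernovae showed that the cosmic expansion is speeding up
\cite{Riess,Perlmutter}, and baryon acoustic oscillation data have renewed the
interest in a dark energy (DE) that evolves \cite{DESI}. The other dark
component, dark matter (DM), is usually taken to be cold. It may also contain a
relativistic part. The ratio of pressure to density of the mixture then changes
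as the particles slow down \cite{Slepian}.

Holographic models relate the DE density to an infrared length
\cite{Cohen,Li2004}. Gao \textit{et al.} \cite{Gao} took this length from the
Ricci scalar, and Granda and Oliveros \cite{Granda} allowed independent
coefficients for $H^2$ and $\dot H$. In the notation of \cite{CR2011}, with
$8\pi G=1$, the density of this modified holographic Ricci dark energy (MHRDE) is
\begin{equation}
\rho_{de}=\frac{2}{\alpha-\beta}\Big(\dot H+\frac32\alpha H^2\Big).
\label{ede}
\end{equation}
Without interaction, the curved case was solved in \cite{Karami}. Recent analyses
and tests can be found in \cite{Sharma,GCS}.

Much work has been devoted to an energy exchange $Q$ between this DE and DM. In
flat space, exact solutions are known for linear interactions \cite{CFR,Fu}, also
with baryons and radiation \cite{Cid}, and for some nonlinear ones
\cite{CR2011,CR2012}. Bouhmadi-L\'opez \textit{et al.} \cite{BL} determined which
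linear interactions remove the big rip of the flat Ricci model. Li, Zhang and Geng
\cite{LZG} solved the nonflat interacting MHRDE (IMHRDE) model with mixed DM. They
took $Q=3bH\rho_{tot}$ with constant $b$, a constant relativistic fraction
$\gamma$, and a constant equation of state (EOS) parameter $w_{rdm}$. From plots
for selected parameters they found a transition redshift near that of
$\Lambda$CDM, late DE domination, a ``dust stage'' $p_{tot}=0$ for weak coupling,
and a phantom-like $Om$ diagnostic for small $b$ and $\gamma$.

Each of these works fixes the form of $Q$, although no theory selects one. Here we
let the coupling and the DM EOS be arbitrary functions of time, and ask which
conclusions follow from their size alone. We prove that the solutions of
\cite{LZG} bound all the others, and we turn the four findings above into
statements about the whole family, with exact thresholds. To our knowledge no such
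bounds were known for this model, even in flat space. The idea of bounding $H(z)$
without an EOS is due to Visser and Catto\"en \cite{Visser}, who used energy
conditions on the total fluid. A potential-independent bound for coupled scalar DE
is given in \cite{Sapone}. The reduction to one second-order equation is standard
\cite{CFR,LZG,Cid}, and so is comparison by means of a Green function of fixed sign
\cite{Coppel}. What makes the method work here is that the curvature drops out of
the comparison.

Section \ref{seq} contains the equations and the comparison result. Section
\ref{sev} applies it to the deceleration parameter, the energy densities, the
statefinder and $Om$. Section \ref{scon} concludes. The few numbers that we add
are evaluations by hand of closed formulas, and no proof depends on them.

\section{Basic equations and solutions of the general IMHRDE model}
\label{seq}

Let $a$ be the scale factor, with $a=1$ today, and let $k$ be the curvature
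constant. The Friedmann and continuity equations are
\begin{align}
&3(H^2+k/a^2)=\rho_{tot}=\rho_{dm}+\rho_{de},\label{eFr}\\
&\dot\rho_{dm}+3H(\rho_{dm}+p_{dm})=Q,\qquad
\dot\rho_{de}+3H(\rho_{de}+p_{de})=-Q.\label{econt}
\end{align}
Here $\rho_{dm}$ contains all relativistic and non-relativistic matter. Baryons
and photons may be included in it. We put $x=\ln a$, denote $d/dx$ by a prime, and
write
\begin{equation}
Q=3b(x)H\rho_{tot},\qquad p_{dm}=w(x)\rho_{dm},
\end{equation}
where $b$ and $w$ are continuous functions on the real line. Any law for $Q$,
linear or not, defines such a function along its solution. For example, for
$\xi>0$ the laws $3\xi H\rho_{de}$, $3\xi H\rho_{dm}$ and
$3\xi H\rho_{dm}\rho_{de}/\rho_{tot}$ have $0\le b\le\xi$ while the densities are
non-negative. The model of \cite{LZG} is the case of constant $b$ and constant
$w=\gamma w_{rdm}$.

Throughout we assume
\begin{equation}
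\beta<\tfrac23<\alpha,\qquad \Delta\equiv\alpha-\beta .
\end{equation}
Models are always compared at the same $\alpha$, $\beta$, $H_0$,
$\Omega_{k0}=k/H_0^2$ and $\Omega_{de0}>0$, with
$\Omega_{dm0}=1+\Omega_{k0}-\Omega_{de0}>0$.

Let $h=H/H_0$ and $\kappa=\Omega_{k0}e^{-2x}$. Let $R$, $M$, $D$, $P$ stand for
$\rho_{tot}$, $\rho_{dm}$, $\rho_{de}$, $p_{tot}$ in units of $3H_0^2$, so that
$R=M+D=h^2+\kappa$. For real $\nu$ define
\begin{equation}
\Phi_\nu=\tfrac13(h^2)'+\nu h^2=(\nu-g)h^2,\qquad g=\tfrac23(1+q),
\end{equation}
where $q$ is the deceleration parameter. Equations (\ref{ede})--(\ref{econt}) give
\begin{equation}
\Delta D=\Phi_\alpha,\quad \Delta M=\Delta\kappa-\Phi_\beta,\quad
P=-\Phi_1-\frac\kappa3,\quad \frac{\ddot a}{a}=\frac32H_0^2\Phi_{2/3}.
\label{eid}
\end{equation}
In particular $g_0=\alpha-\Delta\Omega_{de0}$ is common to all the models. The
dynamics is
\begin{equation}
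(h^2)'=-3\beta h^2-3\Delta(M-\kappa),\qquad M'=-3(1+w)M+3bR .
\label{esys}
\end{equation}
This linear system has a unique solution for all $x$. It describes an expanding
universe as long as $h^2>0$.

We now choose two constants $\bar b,\bar w$. The solution with $b=\bar b$,
$w=\bar w$ is called the \emph{reference}, and its quantities carry a bar. Put
\begin{equation}
\sigma=(\bar b-b)R+(w-\bar w)M ,
\label{esig}
\end{equation}
so that $M'=-3(1+\bar w)M+3\bar bR-3\sigma$. Applying $d/dx+3(1+\bar w)$ to the
first of Eqs. (\ref{esys}), we get
\begin{equation}
\Big(\frac{d}{dx}+3\nu_+\Big)\Big(\frac{d}{dx}+3\nu_-\Big)h^2
=3\Delta(1+3\bar w-3\bar b)\kappa+9\Delta\sigma ,
\label{emaster}
\end{equation}
where $\nu_\pm$ are defined by the identity
\begin{equation}
(\nu-\nu_+)(\nu-\nu_-)=\Delta[\bar b-B(\nu)],\qquad
B(\nu)=\frac{(\nu-\beta)(1+\bar w-\nu)}{\Delta}.
\label{eB}
\end{equation}
Every threshold below is a value of $B$. We assume
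\begin{equation}
0\le\bar b<B(2/3).
\label{eA}
\end{equation}
Then the roots are real, with $\beta\le\nu_-<2/3<\nu_+$, and
\begin{equation}
\nu_-<\nu<\nu_+\iff\bar b<B(\nu).
\label{eiff}
\end{equation}
With $\delta=\nu_+-\nu_-$, the reference is the solution of \cite{LZG}:
\begin{align}
&\bar h^2=c_+e^{-3\nu_+x}+c_-e^{-3\nu_-x}+c_ke^{-2x},\label{eref}\\
&c_k=\frac{3\Delta(1+3\bar w-3\bar b)\Omega_{k0}}{(3\nu_+-2)(3\nu_--2)},\qquad
c_\pm=\pm\frac{g_0-\nu_\mp-(\frac23-\nu_\mp)c_k}{\delta}.\label{ecs}
\end{align}
The density $\bar R$ has the same form, with $c_k$ replaced by
\begin{equation}
c_3=c_k+\Omega_{k0}=\frac{(3\alpha-2)(1+3\bar w)\Omega_{k0}}{(3\nu_+-2)(3\nu_--2)}.
\end{equation}
Since $0<2/3-\beta<\Delta$, condition (\ref{eA}) implies
$0\le3\bar b<1+3\bar w$. Hence $c_k$ and $c_3$ have the sign of $-k$.

For $X,Y>0$ and $\theta=(2/3-\nu_-)/\delta$, write
\begin{equation}
\mu(X,Y)=\min_x\big[Xe^{(2-3\nu_+)x}+Ye^{(2-3\nu_-)x}\big]
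=\Big(\frac X\theta\Big)^{\theta}\Big(\frac{Y}{1-\theta}\Big)^{1-\theta}.
\end{equation}
We call the reference \emph{regular} if (\ref{eA}) holds and
\begin{equation}
c_+>0,\qquad c_->0,\qquad v_{\min}\equiv\mu(c_+,c_-)+c_k>0 .
\label{ereg}
\end{equation}
Then $\bar v=a^2\bar h^2$ is strictly convex in $x$, with minimum $v_{\min}$. So a
regular reference starts from a decelerating big bang and later accelerates for
good. For $k=0$, condition (\ref{ereg}) reduces to $\bar b<B(g_0)$, and by
continuity it persists for small curvature.

A regular reference has $\bar R>0$, because $\bar R\ge\bar h^2$ for $k\ge0$ and
$c_3>0$ for $k<0$. It also has $\bar M>0$. Indeed, by (\ref{eid}),
$\Delta\bar M\sim(\nu_+-\beta)c_+e^{-3\nu_+x}>0$ as $x\to-\infty$, and by
(\ref{esys}), $e^{3(1+\bar w)x}\bar M$ is non-decreasing.

Now subtract from Eq. (\ref{emaster}) the same equation for the reference. The
curvature term cancels, and the difference has zero value and slope at $x=0$.
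Therefore
\begin{align}
&h^2-\bar h^2=9\Delta\int_0^xG(x-y)\,\sigma(y)\,dy,\qquad
G(\eta)=\frac{e^{-3\nu_-\eta}-e^{-3\nu_+\eta}}{3\delta},\label{eG}\\
&\Phi_\nu-\bar\Phi_\nu=3\Delta\int_0^xG_\nu(x-y)\,\sigma(y)\,dy,\qquad
G_\nu=G'+3\nu G.\label{eGn}
\end{align}
The function $G(\eta)$ has the sign of $\eta$, and
\begin{equation}
G_\nu(\eta)=e^{-3\nu_-\eta}+3(\nu-\nu_+)G(\eta)
=e^{-3\nu_+\eta}+3(\nu-\nu_-)G(\eta).
\end{equation}
The first form is positive for $\eta\le0$, $\nu\le\nu_+$. The second is positive
for $\eta\ge0$, $\nu\ge\nu_-$. So if $\sigma\ge0$ between $0$ and $x$, then
\begin{equation}
h^2\ge\bar h^2,\qquad
\begin{cases}
\Phi_\nu\le\bar\Phi_\nu & \text{if } x\le0,\ \nu\le\nu_+,\\
\Phi_\nu\ge\bar\Phi_\nu & \text{if } x\ge0,\ \nu\ge\nu_-.
\end{cases}
\label{ecomp}
\end{equation}

It remains to control the sign of $\sigma$, which contains the unknown densities.
We say that a model is \emph{dominated} by the reference if
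\begin{equation}
b(x)\le\bar b,\qquad w(x)\ge\bar w\qquad\text{for all }x,
\label{edom}
\end{equation}
and if either $b\ge0$ for all $x\ge0$, or $M\ge0$ for all $x\ge0$. The second
option admits negative and sign-changing interactions. No sign is imposed on
$\rho_{de}$.

Let the model be dominated by a regular reference. Let $I$ be the largest open
interval around $0$ on which $R>0$ and, for $x\le0$, also $M>0$. On the part
$x\ge0$ of $I$ we have $M\ge0$, either by assumption or because $b\ge0$ gives
$M'\ge-3(1+w)M$. Hence $\sigma\ge0$ on $I$, and (\ref{ecomp}) holds on its closure.
It gives $R\ge\bar R>0$ there. With $\nu=\beta$ it also gives $M\ge\bar M>0$ for
$x\le0$. So $I$ has no finite endpoint, and $\sigma\ge0$ everywhere.

Suppose in addition that, for two more constants $\hat b,\hat w$,
\begin{equation}
0\le\hat b\le b(x)\le\bar b,\qquad \bar w\le w(x)\le\hat w .
\label{ebox}
\end{equation}
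For $\nu_-<\nu<\nu_+$ we have $\nu>\beta$, and so
$\hat b\le\bar b<B(\nu)\le\hat B(\nu)$. The roots $\hat\nu_\pm$ are therefore real
and enclose $\nu_\pm$. Since $R>0$ and $M\ge0$ are already known,
$\hat\sigma\le0$. Equations (\ref{eG}) and (\ref{eGn}) then give the reverse of
(\ref{ecomp}) with hats in place of bars. Finally, the constant pairs on the
segment from $(\bar b,\bar w)$ to $(\hat b,\hat w)$ all satisfy (\ref{ebox}), and
$h$ depends continuously on the pair. We have proved our main result.

\begin{result}\label{r1}
For any sign of $k$, a model dominated by a regular reference expands from $a=0$
to $a=\infty$ with $\rho_{tot}>0$ and $\rho_{dm}\ge0$. It obeys (\ref{ecomp}) for
all $x$. Under (\ref{ebox}) it also obeys the reverse inequalities with respect to
$(\hat b,\hat w)$. At each $z>-1$, the values of $h(z)$ allowed by (\ref{ebox})
are exactly the interval $[\bar h(z),\hat h(z)]$.
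\end{result}

The same two models are extreme at all redshifts. Integration therefore gives
optimal bounds on the age and on comoving distances as well.

Equation (\ref{eG}) also removes the assumption of a fixed relativistic fraction,
which needs a continual flow of energy between the two kinds of DM. For
free-streaming particles of mass $m$ and comoving momentum $\ell$,
\begin{equation}
\rho_{rdm}=\int\frac{\sqrt{m^2a^2+\ell^2}}{a^4}\,dF,\qquad
p_{rdm}=\int\frac{\ell^2\,dF}{3a^4\sqrt{m^2a^2+\ell^2}},
\label{ekin}
\end{equation}
where $F(m,\ell)$ is any positive measure with $\int(m+\ell)\,dF<\infty$ and
$\int\ell\,dF>0$. Let the non-relativistic DM receive
$Q=3H(b_1\rho_{nrdm}+b_2\rho_{rdm}+b_3\rho_{de})$ with constant $b_i$. The choice
$\bar b=b_3$, $\bar w=b_3-b_1$ gives
\begin{equation}
3H_0^2\,\sigma=p_{rdm}+(b_1-b_2)\rho_{rdm},
\end{equation}
which is a known function of $a$. So Eq. (\ref{eG}) is the exact solution for any
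momentum distribution and any curvature. As an identity it does not need
(\ref{eA}); complex roots are allowed, and degenerate cases follow as limits.

\section{Evolution of the Universe with MHRDE and DM}
\label{sev}

Unless stated otherwise, the model is now dominated by a regular reference.

\subsection{Deceleration parameter and energy densities}
\label{sEd}

By (\ref{eid}), each transition of interest is a zero of a function
\begin{equation}
\Psi=\Phi_\nu+c\,\kappa
\end{equation}
with constant $\nu$ and $c$. These are listed in Table \ref{tab}, together with a
constant $J$ defined in Eq. (\ref{eJ}) below.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcccc}
\hline
transition & $\nu$ & $c$ & $B=B(\nu)$ & $J$\\
\hline
$\ddot a=0$ & $\frac23$ & $0$ & $\frac{(2-3\beta)(1+3\bar w)}{9\Delta}$ &
$\Delta(1+3\bar w-3\bar b)$\\
$p_{tot}=0$ & $1$ & $\frac13$ & $\frac{(1-\beta)\bar w}{\Delta}$ &
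$3\Delta(B-\bar b)+(\alpha-\frac23)(1+3\bar w)$\\
$\rho_{de}=\rho_{dm}$ & $\frac{\alpha+\beta}2$ & $-\frac\Delta2$ &
$\frac{2+2\bar w-\alpha-\beta}{4}$ &
$3\Delta(B-\bar b)+\frac32\Delta(\alpha-\frac23)$\\
$\dot H=0$ & $0$ & $0$ & $-\frac{\beta(1+\bar w)}{\Delta}$ &
$\Delta(1+3\bar w-3\bar b)$\\
\hline
\end{tabular}
\caption{The four transitions and their threshold couplings. In each row,
$\bar b<B$ together with (\ref{eA}) implies $J>0$.}
\label{tab}
\end{table}

For the reference,
\begin{equation}
\bar\Psi=(\nu-\nu_+)c_+e^{-3\nu_+x}+(\nu-\nu_-)c_-e^{-3\nu_-x}
+\big[(\nu-\tfrac23)c_k+c\,\Omega_{k0}\big]e^{-2x}.
\end{equation}
If $\bar b>B(\nu)$, this has the same sign as $x\to-\infty$ and as $x\to+\infty$.
If $\bar b<B(\nu)$, then by (\ref{eiff}) it goes from negative to positive. By
Rolle's theorem a sum of three exponentials has at most two zeros, counted with
multiplicity. So in the second case $\bar\Psi$ has exactly one zero $\bar x$, and
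it is simple.

Assume $\bar b<B(\nu)$. Result \ref{r1} gives $\Psi\le\bar\Psi$ in the past and
$\Psi\ge\bar\Psi$ in the future. Thus $\Psi<0$ for $x<\min(0,\bar x)$, and $\Psi>0$
for $x>\max(0,\bar x)$. Under (\ref{ebox}), $\Psi$ lies between $\bar\Psi$ and
$\hat\Psi$ at every $x$. Each constant pair in (\ref{ebox}) gives a sum of three
exponentials that goes from negative to positive. It therefore has one simple
zero, which moves continuously with the pair. So the zeros of $\Psi$ lie between
$\bar x$ and $\hat x$, and every value in between is attained.

Comparison alone does not exclude repeated transitions, since $b$ and $w$ may
oscillate. To count the zeros, write
$\Psi=(\nu-\beta)h^2-\Delta M+(\Delta+c)\kappa$. Then
\begin{equation}
\Psi'=(\nu-\beta)(h^2)'+3(1+\bar w)\Delta M-3\Delta\bar b(h^2+\kappa)
+3\Delta\sigma-2(\Delta+c)\kappa .
\end{equation}
At a zero of $\Psi$ we have $(h^2)'=-3\nu h^2-3c\kappa$ and
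$\Delta M=(\nu-\beta)h^2+(\Delta+c)\kappa$. Substitution gives
\begin{align}
&\Psi'=3\Delta[B(\nu)-\bar b]\,h^2+J\kappa+3\Delta\sigma,\label{ecross}\\
&J=(1+3\bar w)(\Delta+c)-3(\nu-\beta)c-3\Delta\bar b.\label{eJ}
\end{align}
We know that $\sigma\ge0$ and $a^2h^2\ge v_{\min}$. So at every zero
\begin{equation}
a^2\Psi'\ge\Lambda\equiv3\Delta[B(\nu)-\bar b]\,v_{\min}+J\,\Omega_{k0}.
\label{eLam}
\end{equation}
If $\Lambda>0$, every zero is an upward crossing, and so there is only one.

For $k\ge0$, $\Lambda>0$ in all rows of Table \ref{tab}, because $J>0$. In the
first row $\Lambda>0$ for $k<0$ as well. To see this, note that
$\bar\Phi_{2/3}=\bar v'/3a^2$. Its zero is the minimum of $\bar v$, and there
(\ref{ecross}) reads $\Lambda=\bar v''/3>0$. We have shown the following.

\begin{result}\label{r2}
For any sign of $k$, the Universe passes from deceleration to acceleration exactly
once. Each other transition of Table \ref{tab} occurs whenever $\bar b<B(\nu)$. It
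occurs exactly once if $k\ge0$, or if $k<0$ and $\Lambda>0$. These three thresholds
are sharp: for $\bar b>B(\nu)$ the reference itself ends on the side of the
transition on which it began. For $\bar b<B(\nu)$ and under (\ref{ebox}), the
possible redshifts of a transition are exactly those between its values in the two
extreme models.
\end{result}

The onset of acceleration is explicit. From $\bar v'=0$,
\begin{equation}
1+\bar z_T=\left[\frac{(2-3\nu_-)\,c_-}{(3\nu_+-2)\,c_+}\right]^{1/(3\delta)},
\end{equation}
and the same formula with hats gives $\hat z_T$. As an illustration take
$\Omega_{k0}=0.02$, $\Omega_{de0}=0.73$, $\alpha=1.12$ and $\beta=-0.02863$, so that
$q_0\simeq-0.578$. These are the values of \cite{LZG} for $\gamma=1/6$, where
$\beta$ is fixed by $w_{de0}=-1$. The extreme models for $0\le b\le0.01$ and
$0\le w\le0.1$ are
\begin{equation*}
\begin{array}{c|cccccc}
(b,w)&\nu_+&\nu_-&c_+&c_-&c_k&z_T\\ \hline
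(0.01,\,0)&0.9887&-0.0173&0.3200&0.7138&-0.0337&0.674\\
(0,\,0.1)&1.1000&-0.0286&0.2951&0.7379&-0.0330&0.507
\end{array}
\end{equation*}
The first is regular, with $v_{\min}\simeq0.74$. So \emph{every} interaction and
\emph{every} DM history within these limits has a single transition, with $z_T$
between $0.507$ and $0.674$.

We turn to the far future. If $\bar b<B(0)$, then $\nu_-<0$ and $\bar h$ grows as a
positive power of $a$. By Result \ref{r1}, $a$ becomes infinite at a time $t_{rip}$
with
\begin{equation}
H_0(t_{rip}-t_0)=\int_0^\infty\frac{dx}{h}\le\int_0^\infty\frac{dx}{\bar h}<\infty .
\label{erip}
\end{equation}
Moreover $R\ge\bar R\to\infty$, and (\ref{ecomp}) with $\nu=1$ gives
$P\le\bar P\to-\infty$. This is a big rip. If instead $\bar b\ge B(0)$, then
$\nu_-\ge0$ and $\bar h$ stays bounded in the future.

For $k\ge0$ and $q_0\le0$, the argument needs only (\ref{eA}) and domination for
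$x\ge0$. Indeed, $c_k\le0$ and $g_0\le2/3$ give $c_->0$ by (\ref{ecs}). Then
$e^{(3\nu_+-2)x}\bar v'$ is increasing, and it equals $-2q_0\ge0$ at $x=0$. Hence
$\bar R\ge\bar h^2>0$ for $x\ge0$, which is all that the future half of the proof
of Result \ref{r1} uses. Any accelerating epoch may be taken as the origin of $x$,
so we obtain the following.

\begin{result}\label{r3}
All models dominated by a regular reference end in a big rip if and only if
$\bar b<B(0)=-\beta(1+\bar w)/\Delta$. The bound (\ref{erip}) on the remaining time
is then optimal.

Apart from any reference, let $k\ge0$, $\beta<0$, $w\ge\bar w>-1/3$ and
$\rho_{dm}>0$. A universe that accelerates at arbitrarily large $a$ can avoid the
big rip only if $\limsup_{x\to\infty}b\ge\min\{B(0),B(2/3)\}$.
\end{result}

For the flat Ricci model $\rho_{de}=3\beta_H(\dot H+2H^2)$ with
$Q=H(\lambda_m\rho_{dm}+\lambda_H\rho_{de})$, put $\bar b=\lambda_H/3$ and
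$\bar w=(\lambda_H-\lambda_m)/3$. Then $\bar b=B(0)$ becomes
$\beta_H=(3-\lambda_m)/[6+2(\lambda_H-\lambda_m)]$, which is the de Sitter boundary
found in \cite{BL}. Result \ref{r3} shows that nonlinear or time-dependent
interactions cannot lower this boundary, with or without curvature.

There is also a bound at early times, which needs no limit on $Q$ at all. Suppose
that the DM contains the free-streaming component (\ref{ekin}), and that the
Universe has expanded from $a=0$ with $\rho_{nrdm}\ge0$ and $\rho_{de}\ge0$. From
$\Phi_\alpha=\Delta D\ge0$ we get $h^2\le a^{-3\alpha}$ for $a\le1$. From
(\ref{ekin}) we get $h^2\ge Ca^{-4}-\Omega_{k0}a^{-2}$ with $C>0$. Letting $a\to0$
shows that $\alpha\ge4/3$. Now $\Omega_{de}=\rho_{de}/3H^2=(\alpha-g)/\Delta$, so
\begin{equation}
\frac{\Omega_{de}}{\Omega_{de0}}=1-\frac{g-g_0}{\alpha-g_0}.
\end{equation}
For $g\ge g_0$ and $g_0<4/3$, this is smallest at $\alpha=4/3$.

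\begin{result}\label{r4}
With free-streaming relativistic DM and non-negative densities back to $a=0$, one
has $\alpha\ge4/3$ for every $Q$ and every $k$. If $q_0<1$, then at all epochs with
$q\ge q_0$,
\begin{equation}
\Omega_{de}\ge\Omega_{de0}\,\frac{1-q}{1-q_0},
\end{equation}
with equality for $\alpha=4/3$.
\end{result}

For the present values used above, $\Omega_{de}\ge0.23$ when $q=1/2$. The level
$\Omega_{de}<0.1$, discussed in \cite{CR2012} for recombination, then requires
$q>0.78$. The values $\alpha=1.12$ and $1.22$ of \cite{LZG} are excluded under these
assumptions. For $Q=0$ and $k=0$, the large matter-like part of this DE and its
possible negativity in the radiation era are known \cite{Gao,GCS}. Result \ref{r4}
shows that no interaction can remove both.

\subsection{Statefinder diagnostic}
\label{ssf}

With $\Omega_{tot}=R/h^2$, the statefinder pair \cite{Sahni2003,LZG} is
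\begin{equation}
r=\frac{\dddot a}{aH^3},\qquad s=\frac{r-\Omega_{tot}}{3(q-\Omega_{tot}/2)}.
\end{equation}
We have $r=1+3\Phi_1'/2h^2$ and $q-\Omega_{tot}/2=3P/2h^2$. Using (\ref{eid}), we
obtain
\begin{equation}
r=\Omega_{tot}-\frac{3P'}{2h^2},\qquad s=-\frac{P'}{3P}.
\end{equation}
The function $\Psi$ of the dust stage is $-P$. So under the conditions of Result
\ref{r2} for a unique dust stage, $s$ has exactly one pole. The pole is simple, and
$s$ passes there from $+\infty$ to $-\infty$. Equation (\ref{ecross}) is an identity
for any constants $\bar b,\bar w$. Choosing them equal to the values of $b$ and $w$
at the pole, we find there
\begin{equation}
r=\Omega_{tot}\Big\{1+\frac92\big[(1-\beta)w-\Delta b\big]\Big\}
+\frac12(3\alpha-2)(1+3w)(\Omega_{tot}-1).
\end{equation}
This is the asymptote seen in the $r$--$s$ plots of \cite{LZG}, now for any
interaction.

For constant parameters we can also count the dust stages beyond the threshold.
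From (\ref{eid}) and (\ref{eref}),
\begin{equation}
a^2\bar P=(\nu_+-1)c_+e^{(2-3\nu_+)x}-(1-\nu_-)c_-e^{(2-3\nu_-)x}-\frac{c_3}{3}.
\end{equation}
For $\nu_+>1$ this decreases from $+\infty$ to $-\infty$. For $\nu_+=1$ it decreases
from $-c_3/3$ to $-\infty$. For $\nu_+<1$ it is strictly concave and tends to
$-\infty$ at both ends, with maximum
\begin{equation}
\Pi=-\frac{c_3}{3}-\mu\big((1-\nu_+)c_+,\,(1-\nu_-)c_-\big).
\end{equation}
Since $-c_3$ has the sign of $k$, the count is as follows.

\begin{result}\label{r5}
A regular model with constant parameters has exactly one dust stage if
$\bar b<B(1)=(1-\beta)\bar w/\Delta$. If $\bar b=B(1)$, it has one for $k>0$ and none
for $k\le0$. If $\bar b>B(1)$, the total pressure is negative at the earliest times,
and it has two zeros, one double zero or none according as $\Pi>0$, $\Pi=0$ or
$\Pi<0$. For $k\le0$ only the last case occurs.
\end{result}

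This amends the picture in \cite{LZG}, where the redshift $z_*$ of the dust stage
was read as growing without bound with the coupling. That is correct for $k=0$. In
a closed universe, $z_*$ is finite at $\bar b=B(1)$. Just above the threshold $\Pi$
is close to $-c_3/3>0$, so a second dust stage appears. The example $\alpha=1.12$,
$\gamma=1/10$, $b=0.009$ of \cite{LZG} is of this kind. It has
$\beta\simeq-0.03128$, so $B(1)\simeq0.00896<b$, and $\Pi\simeq4\times10^{-3}$. The
reported $z_*=10.99$ is therefore the later of two dust stages, and the pressure is
negative before the earlier one.

\subsection{$Om$ diagnostic}

With $u=(1+z)^3$, the $Om$ diagnostic \cite{Sahni2008} is
\begin{equation}
Om(z)=\frac{h^2-1}{u-1},\qquad Om(0)=g_0 .
\end{equation}
A rising $Om$ signals phantom behaviour. Result \ref{r1} gives, for any $k$,
\begin{equation}
Om\ge\overline{Om}\quad(z>0),\qquad Om\le\overline{Om}\quad(-1<z<0).
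\label{eOm}
\end{equation}

Now let $k\ge0$ and $-1<q_0<1/2$, so that $c_k\le0$ and $0<g_0<1$. The function
$\overline{Om}$ is the slope of the chord from $u=1$ of
\begin{equation}
\bar h^2=c_+u^{\nu_+}+c_-u^{\nu_-}+c_ku^{2/3}.
\end{equation}
If $\bar b\le\min\{B(0),B(1)\}$, then $\nu_-\le0$ and $\nu_+\ge1$. All three terms
are then convex, so $\overline{Om}$ is non-decreasing. Whenever $\overline{Om}$ is
non-decreasing, (\ref{eOm}) gives $z[Om(z)-Om(0)]\ge0$ for every dominated model.

Conversely, if $\bar b>B(1)$, then $\nu_+<1$ and $\overline{Om}\to0<g_0$ as
$z\to\infty$. If $\bar b>B(0)$, then $\nu_->0$ and $\overline{Om}\to1>g_0$ as
$z\to-1$. In both cases the reference itself violates $z[Om(z)-Om(0)]\ge0$.

\begin{result}\label{r6}
For $k\ge0$, $-1<q_0<1/2$ and a regular reference, the following are equivalent:
\begin{itemize}
\item[(a)] $\Delta\bar b\le\min\{-\beta(1+\bar w),\ (1-\beta)\bar w\}$;
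\item[(b)] $\overline{Om}(z)$ is non-decreasing on $-1<z<\infty$;
\item[(c)] every dominated model has $Om(z)\ge Om(0)$ for $z>0$ and
$Om(z)\le Om(0)$ for $z<0$.
\end{itemize}
\end{result}

With the parameters of \cite{LZG} for $\alpha=1.12$ and $\gamma=1/6$, condition (a)
reads $b\lesssim0.0149$. This separates the rising curves found there for
$b\le0.01$ from the falling one for $b=0.05$. However, $B(1)$ vanishes with
$\gamma$. At fixed $b>0$, a sufficiently small relativistic fraction therefore
makes $Om$ turn down at high redshift. The phantom-like behaviour reported for such
small $\gamma$ holds only over a finite range of $z$.

\section{Conclusion}
\label{scon}

We have studied the nonflat IMHRDE model with no assumed form for the interaction
or for the DM mixture. The difference between any model and a model with constant
parameters is an integral whose kernel has a fixed sign and does not contain the
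curvature. As a result, the solutions of \cite{LZG} are the exact envelopes of all
histories with a bounded coupling and a bounded DM EOS.

Every model dominated by a regular reference starts to accelerate exactly once, in
a redshift range known in closed form. The rest of the history is governed by the
single quadratic function $B(\nu)$. Its values $B(1)$, $B((\alpha+\beta)/2)$ and
$B(0)$ are the sharp couplings for the passage through a dust stage, the passage to
DE domination and the big rip. The smaller of $B(0)$ and $B(1)$ is the sharp
coupling for a phantom-like $Om$. Free-streaming DM with non-negative densities
requires $\alpha\ge4/3$, and hence a large DE fraction in the matter era.

These results concern the background only. In an open universe, we proved
uniqueness of the transitions other than $\ddot a=0$ only under the explicit
condition $\Lambda>0$, and we did not establish the criterion of Result \ref{r6}.
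We have not treated perturbations or fitted data. Existing fits disfavour the
linear IMHRDE models \cite{Cid}. Result \ref{r1} offers a way to extend such tests
to all interactions of a given strength: for given $\alpha$, $\beta$ and present
densities, a value of $H(z)$ outside the band excludes all of them at once.

\end{document}
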